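\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{exs}{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\subset}{\subseteq}

\title{The number of terms in the Dixmier-Malliavin theorem for Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Francis proved that a test function $\varphi$ on a Lie groupoid is a finite sum of convolutions $f*\psi$, with $f$ supported near the units and $\psi$ supported within the support of $\varphi$. We find the least number of terms in this theorem for every Lie groupoid. Two terms always suffice. When the source fibres have positive dimension, one term suffices if and only if the anchor of the Lie algebroid vanishes nowhere. In particular, every element of the smooth convolution algebra of a regular foliation is a single product. The proofs use the wave equation along the source fibres, flows trapped in small regions, and Holmgren's uniqueness theorem.
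\end{abstract}

\section{Introduction}

Ehrenpreis \cite{E} asked whether each element of $C_c^\infty(\R^n)$ is the convolution of two others. This is false for $n\geq 3$ by Rubel-Squires-Taylor \cite{RST}, false for $n=2$ by Dixmier-Malliavin \cite{DM}, and true for $n=1$ by Yulmukhametov \cite{Y}. Sums of convolutions behave more uniformly. Dixmier and Malliavin showed that every test function on a Lie group is such a sum, and Francis extended their theorem as follows.

\begin{thm}[Theorem 5.2, \cite{F1}]\label{francis}
Let $G\rightrightarrows B$ be a Lie groupoid with target map $t$, let $\varphi\in C_c^\infty(G)$, and let $W\subset G$ be an open set containing $t(\supp\varphi)$. Then $\varphi=f_1*\psi_1+\ldots+f_N*\psi_N$ for some $N$, some $f_i\in C_c^\infty(W)$ and some $\psi_i\in C_c^\infty(G)$ with $\supp\psi_i\subset\supp\varphi$.
\end{thm}

The proof treats one direction at a time, doubling the number of terms at each step. If the source fibres have dimension $k$, it produces $2^k$ terms for each piece of a partition of unity. Lescure-Vassout \cite{LV} prove a version for compact unit spaces by the same iteration. Francis \cite{F2} later showed that $C_c^\infty(G)$ is H-unital, allowing $G$ to be non-Hausdorff.

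Our purpose is to determine the best value of $N$. Call a unit $b\in B$ \emph{stationary} if the anchor map $A_bG\to T_bB$ is zero or, equivalently, if the orbit of $b$ is zero-dimensional.

\begin{thm}\label{main}
Let $G\rightrightarrows B$ be a Lie groupoid, not necessarily Hausdorff, whose source fibres have dimension $k\geq1$.
\begin{enumerate}[(i)]
\item For any $\varphi$ and $W$ as in Theorem~\ref{francis}, there are $f_0,f_1\in C_c^\infty(W)$ and $\psi\in C_c^\infty(G)$ with $\supp\psi\subset\supp\varphi$ such that
\[\varphi=f_0*\varphi+f_1*\psi.\]
\item If moreover $t(\supp\varphi)$ contains no stationary unit, there are $f\in C_c^\infty(W)$ and $\psi\in C_c^\infty(G)$ with $\supp\psi\subset\supp\varphi$ such that
\[\varphi=f*\psi.\]
\item If $G$ has a stationary unit, there are an open set $W\supseteq B$ and a function $\varphi\in C_c^\infty(G)$ for which no factorization as in (ii) exists.
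\end{enumerate}
\end{thm}

\begin{cor}\label{count}
For $k\geq 1$, the least $N$ for which Theorem~\ref{francis} holds for all $\varphi$ and $W$ is $1$ if $G$ has no stationary unit, and $2$ otherwise.
\end{cor}

When $k=0$ the answer is trivially $1$, since a cutoff function on $B$ acts as a left unit. Part (ii) has no counterpart for groups, whose only unit is stationary. It shows, for instance, that the Ehrenpreis problem has a positive answer for the holonomy groupoid of any regular foliation.

Part (i) follows an approach of Gimperlein-Kr\"otz-Lienau \cite{GKL}, who used the functional calculus of Cheeger-Gromov-Taylor \cite{CGT} to factor analytic vectors of Lie group representations with two terms. They also remark that the square root of the Laplacian can be substituted into the identity of Dixmier-Malliavin, so for groups (i) should be regarded as implicit in their work. The main new results here are (ii) and (iii).

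Earlier one-term factorizations on groups do not impose the support conditions of Theorem~\ref{francis}. Besides \cite{Y}, there is Section~4 of \cite{DM}, which uses circle subgroups to treat a class including the semisimple groups with finite centre. There are also results in which one factor has noncompact support, most recently \cite{CDHVZ}. From \cite{DM} we borrow the idea of averaging a rapidly decreasing function along a flow that cannot escape to infinity.

The support conditions are essential in (iii), as Yulmukhametov's theorem shows. If they are dropped, two is still the best bound valid for all Lie groupoids, because of $\R^2$. We do not decide which groupoids with stationary units admit one-term factorizations in that unrestricted sense.

The article is arranged as follows. Section~2 gives two representations of the delta distribution on the line, and Section~3 fixes conventions for groupoids and their actions. Sections~4 and 5 transfer the two representations to groupoid actions, yielding two terms and one term respectively. Section~6 rules out one term for Lie groups. Section~7 assembles the proof of Theorem~\ref{main}.

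\section{Dixmier-Malliavin lemmas on $\R$}

Given a sequence of positive numbers $c_1,c_2,\ldots$, we always write
\[P_n(z)=\prod_{j=1}^n\bigl(1-z/c_j^2\bigr).\]
The probability density $e_c(\tau)=\frac c2e^{-c|\tau|}$ satisfies $(1-c^{-2}\partial^2)e_c=\delta$, where $\partial=d/d\tau$. The next two lemmas are variants of results in Section~2 of \cite{DM}. We prove them in the form we need.

\begin{lemma}\label{compact}
For each $\epsilon>0$ there is a sequence $(C_j)$ with the following property. If $c_j\geq C_j$ for all $j$, there exist $g_0,g_1\in C_c^\infty(-\epsilon,\epsilon)$ such that
\[w(0)=\int g_0\,w+\lim_{n\to\infty}\int g_1\,P_n(\partial^2)w\qquad\text{for all }w\in C^\infty(\R).\]
\end{lemma}

\begin{proof}
Choose smooth $\chi_j:\R\to[0,1]$, equal to $1$ near $0$ and supported in $|\tau|<2^{-j-1}\epsilon$. Put $q_j=\chi_je_{c_j}$. Then $(1-c_j^{-2}\partial^2)q_j=\delta-r_j$, where
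\[r_j=c_j^{-2}(2\chi_j'e_{c_j}'+\chi_j''e_{c_j})\]
tends to $0$ in $C_c^\infty(\R)$ as $c_j\to\infty$. Choose $C_j$ so that $c_j\geq C_j$ implies $\|r_j\|_{C^j}+\|r_j\|_{L^1}\leq2^{-j}$.

Write $(\delta-r_1)*\cdots*(\delta-r_n)=\delta-R_n$. This measure has total variation less than $3$, and $R_n-R_{n-1}=(\delta-R_{n-1})*r_n$ has $C^n$ norm at most $3\cdot2^{-n}$. So $R_n$ converges in $C^\infty$ to a function $g_0$ supported in $[-\epsilon/2,\epsilon/2]$.

Since $q_j\geq0$ and $1-2^{-j}\leq\int q_j\leq1$, the Fourier transforms satisfy $|\widehat q_j|\leq1$ and $|1-\widehat q_j(\xi)|\leq2^{-j}(1+\epsilon|\xi|)$. Also $\widehat q_j(\xi)=O(\xi^{-2})$ for each $j$. Hence $\prod_j\widehat q_j$ converges boundedly to a rapidly decreasing function. This is the transform of a smooth function $g_1=\lim q_1*\cdots*q_n$, supported in $[-\epsilon/2,\epsilon/2]$. The transform of $P_n(\partial^2)g_1$ is $(1-\widehat R_n)\prod_{j>n}\widehat q_j$, which converges boundedly to $1-\widehat g_0$. Thus $P_n(\partial^2)g_1\to\delta-g_0$ as distributions, with uniformly bounded supports.
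\end{proof}

The term $g_0$ can be removed at the price of compact support.

\begin{lemma}\label{decay}
If $c_j\geq2^j$ for all $j$, there is $h\in C^\infty(\R)$, with $h$ and each of its derivatives $O(e^{-|\tau|})$, such that
\[w(0)=\lim_{n\to\infty}\int h\,P_n(\partial^2)w\]
for every smooth $w$ that is bounded together with each of its derivatives.
\end{lemma}

\begin{proof}
Let $h_n$ be the infinite convolution of the $e_{c_j}$ with $j>n$. It is a probability measure with mean $0$ and variance $2\sum_{j>n}c_j^{-2}$. Put $h=h_0$, so that $\widehat h(\xi)=\prod_j(1+\xi^2/c_j^2)^{-1}$. On the strip $|\operatorname{Im}\xi|\leq1$ we have
\[|1+\xi^2/c_j^2|\geq(1-c_j^{-2})\bigl(1+(\operatorname{Re}\xi)^2/c_j^2\bigr).\]
So $\widehat h$ is holomorphic and uniformly rapidly decreasing there, and shifting the contour in the inversion formula gives the decay of $h$ and its derivatives. Finally $P_n(\partial^2)h=h_n$, and $\int w\,dh_n\to w(0)$ because the variances tend to $0$.
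\end{proof}

\section{Lie groupoid preliminaries}

We use the conventions of \cite{F1,F2}. Thus $G\rightrightarrows B$ has source $s$, target $t$, source fibres $G_b$ of dimension $k\geq1$, target fibres $G^b$, Lie algebroid $AG=\ker(ds)|_B$, and a smooth right Haar system $\lambda$. The base $B$ and the fibres are Hausdorff, but $G$ and the manifolds on which it acts need not be.

For any manifold $M$, the space $C_c^\infty(M)$ is spanned by the \emph{chart functions}: smooth functions compactly supported in a chart and extended by zero. For Hausdorff $M$ this is the usual space. The support of a function is the closure of the set where it is nonzero.

\subsection*{Actions and vector fields}

Let $M$ be a $G$-space with momentum map $\mu:M\to B$. For $\psi\in C_c^\infty(M)$ the set $\mu(\supp\psi)$ is compact (\cite{F2}, Section~2). For $m\in M$ define
\[\psi_m(\gamma)=\psi(\gamma\cdot m),\qquad\gamma\in G_{\mu(m)}.\]
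This function is smooth even when $M$ is not Hausdorff. Indeed, it is enough to see that $\{\gamma:\gamma\cdot m\in C\}$ is closed when $C$ is a compact subset of a chart. If $\gamma_n\to\gamma$ and $\gamma_n\cdot m\to m'\in C$, then the constant sequence $m=\gamma_n^{-1}\cdot(\gamma_n\cdot m)$ converges to $\gamma^{-1}\cdot m'$, so $\gamma\cdot m=m'$.

The integrated form of the action is
\[(\pi(f)\psi)(m)=\int_{G_{\mu(m)}}f(\gamma^{-1})\,\psi_m(\gamma)\,d\lambda_{\mu(m)}(\gamma),\qquad f\in C_c^\infty(G).\]
For $M=G$ and $\mu=t$ this is the convolution $f*\psi$.

A real section $X\in C_c^\infty(B,AG)$ extends to a complete right-invariant vector field tangent to the source fibres \cite{F1}. We write $X^B$ for its image under the anchor. It generates a flow $e^{\tau X}m=(e^{\tau X}\mu(m))\cdot m$ on $M$, and $e^{\tau X}(\gamma\cdot m)=(e^{\tau X}\gamma)\cdot m$. The derivative $X\psi$ along this flow satisfies $(X\psi)_m=X(\psi_m)$ and $\supp X\psi\subset\supp\psi$. On a chart function, $X$ acts as a smooth vector field in that chart.

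\begin{lemma}\label{converge}
Let $D$ be a finite sum of squares of sections in $C_c^\infty(B,AG)$, let $\mathscr C\subset C_c^\infty(M)$ be countable, and let $(C_j)$ be any positive sequence. There are $c_j\geq C_j$ such that, for each $\varphi\in\mathscr C$, the functions $P_n(D)\varphi$ converge uniformly to some $\psi\in C_c^\infty(M)$ with $\supp\psi\subset\supp\varphi$.
\end{lemma}

\begin{proof}
Write each element of $\mathscr C$ as a finite sum of chart functions, and list all of these as $\varphi^1,\varphi^2,\ldots$. Given $c_1,\ldots,c_{n-1}$, choose $c_n\geq C_n$ so large that
\[P_n(D)\varphi^i-P_{n-1}(D)\varphi^i=-c_n^{-2}DP_{n-1}(D)\varphi^i\]
has $C^n$ norm at most $2^{-n}$ in its chart, for all $i\leq n$. Then each $P_n(D)\varphi^i$ converges to a chart function. The support condition holds because every $P_n(D)\varphi$ vanishes off $\supp\varphi$.
\end{proof}

\subsection*{Product charts}

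Each unit has arbitrarily small open neighbourhoods $O\cong\R^k\times U$ in $G$, where $U$ is a chart of $B$, the source map is the projection, and the units are $\{0\}\times U$. We call these \emph{product charts}. Suppose $\kappa\in C^\infty(\R^k\times U)$ vanishes for $|z|>1$ and $\rho\in C_c^\infty(U)$. Dividing $\rho(b)\kappa(z,b)$ by the density of $\lambda$ and composing with inversion gives $f\in C_c^\infty(O^{-1})$ such that
\begin{equation}\label{chart}
\int_{G_b}f(\gamma^{-1})u(\gamma)\,d\lambda_b(\gamma)=\rho(b)\int_{\R^k}\kappa(z,b)u(z,b)\,dz
\end{equation}
for all $b\in B$ and $u\in C^\infty(G_b)$. The right side is read as $0$ for $b\notin U$.

\section{Relating the wave equation to groupoid actions}

In this section Lemma~\ref{compact} is applied once, in the time variable of a wave equation, so that the number of terms never grows. We first need wave kernels that depend smoothly on a parameter.

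\begin{lemma}\label{wave}
Let $L_y$, for $y$ near $0$ in $\R^d$, be a smooth family of second order differential operators on $\R^k$ with real coefficients and positive definite principal part. There are $\epsilon>0$, a neighbourhood $U$ of $0$ in $\R^d$, and linear maps $C^\infty(\R^k)\ni u\mapsto w_{u,y}\in C^\infty(-\epsilon,\epsilon)$, for $y\in U$, with the following properties.
\begin{enumerate}[(a)]
\item $w_{u,y}(0)=u(0)$ and $\partial^2w_{u,y}=w_{L_yu,y}$.
\item For each $g\in C_c^\infty(-\epsilon,\epsilon)$ there is $\kappa_g\in C^\infty(\R^k\times U)$, vanishing for $|z|>1$, such that $\int g\,w_{u,y}=\int\kappa_g(z,y)u(z)\,dz$ for all $u$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modify $L_y$ outside $|z|\leq2$ to obtain a family of the same kind on the torus $(\R/10\Z)^k$. Let $U$ be a small ball. For smooth $u$ on the torus consider
\[\partial_\tau^2v=L_yv,\qquad v|_{\tau=0}=u,\qquad\partial_\tau v|_{\tau=0}=0.\]
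We use the following standard facts about hyperbolic equations (see \cite{T}, Chapters 2 and 6). There is a unique solution $v(\tau,z,y)$, smooth in all variables. The energy estimates, applied to the equation and its $y$-derivatives, give for each multi-index $\alpha$ a Sobolev exponent $l_\alpha$ with
\begin{equation}\label{energy}
|\partial_y^\alpha v(\tau,0,y)|\leq C_\alpha\|u\|_{H^{l_\alpha}},\qquad|\tau|\leq1,\ y\in U.
\end{equation}
By finite propagation speed, there is $\epsilon\in(0,1)$ such that $v(\tau,0,y)$, for $|\tau|<\epsilon$, depends only on the restriction of $u$ to $|z|<1$.

So $w_{u,y}(\tau)=v(\tau,0,y)$ makes sense for $u\in C^\infty(\R^k)$. Property (a) holds because $L_yv$ is the solution with initial value $L_yu$.

The formula in (b) defines a distribution $\kappa_g(\cdot,y)$ on the torus, supported in $|z|\leq1$ and weakly smooth in $y$. By (a), the transpose $L_y'$ satisfies $L_y'\kappa_g=\kappa_{g''}$. Hence
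\[L_y'\,\partial_y^\alpha\kappa_g=\partial_y^\alpha\kappa_{g''}-\sum_{\beta<\alpha}\binom\alpha\beta(\partial_y^{\alpha-\beta}L_y')\,\partial_y^\beta\kappa_g.\]
We claim that $\partial_y^\alpha\kappa_g$ is bounded in $H^l$, uniformly in $y\in U$, for every $g$ and $l$. Assume this for all $\beta<\alpha$. By \eqref{energy} it holds for $\alpha$, for every $g$, when $l=-l_\alpha$. If it holds for every $g$ with a given $l$, the displayed equation and the elliptic estimate give it for every $g$ with $l+2$. This proves the claim. The Fourier coefficients of $\kappa_g(\cdot,y)$ and their $y$-derivatives therefore decrease rapidly, uniformly in $y$, so $\kappa_g$ is smooth.
\end{proof}

\begin{propn}\label{parametrix}
Let $K\subset B$ be compact and let $W\subset G$ be an open set containing $K$. There are a finite sum of squares $L$ of sections in $C_c^\infty(B,AG)$, a function $\rho\in C_c^\infty(B)$ equal to $1$ on $K$, and a sequence $(C_j)$ with the following property. If $c_j\geq C_j$ for all $j$, there exist $f_0,f_1\in C_c^\infty(W)$ such that, for all $b\in B$ and $u\in C^\infty(G_b)$,
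\[\rho(b)u(b)=\int_{G_b}f_0(\gamma^{-1})u(\gamma)\,d\lambda_b+\lim_{n\to\infty}\int_{G_b}f_1(\gamma^{-1})(P_n(L)u)(\gamma)\,d\lambda_b.\]
\end{propn}

\begin{proof}
Let $L=\sum X_i^2$, where the $X_i$ span $AG$ over an open neighbourhood $B'$ of $K$. Around each point of $K$ take a product chart inside $W^{-1}\cap t^{-1}(B')$. There $L$ is a family of operators to which Lemma~\ref{wave} applies. Cover $K$ by finitely many of the resulting neighbourhoods $U_\nu\subset B$, and let $\epsilon$ be the least of the resulting constants. Choose $\rho_\nu\in C_c^\infty(U_\nu)$ whose sum $\rho$ is $1$ on $K$.

Take $(C_j)$, and then $g_0,g_1$, from Lemma~\ref{compact}. For $b\in U_\nu$, applying that lemma to $w_{u,b}$ gives
\[u(b)=\int\kappa^\nu_{g_0}(z,b)\,u(z,b)\,dz+\lim_{n\to\infty}\int\kappa^\nu_{g_1}(z,b)\,(P_n(L)u)(z,b)\,dz.\]
Multiply by $\rho_\nu(b)$, sum over $\nu$, and use \eqref{chart}.
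\end{proof}

\begin{thm}\label{two}
Let $M$ be a $G$-space, let $K\subset B$ be compact, and let $W\subset G$ be an open set containing $K$. Let $\mathscr C\subset C_c^\infty(M)$ be a countable set of functions supported in $\mu^{-1}(K)$. There are $f_0,f_1\in C_c^\infty(W)$ such that every $\varphi\in\mathscr C$ can be written
\[\varphi=\pi(f_0)\varphi+\pi(f_1)\psi\]
with $\psi\in C_c^\infty(M)$ and $\supp\psi\subset\supp\varphi$.
\end{thm}

\begin{proof}
Take $L$, $\rho$ and $(C_j)$ from Proposition~\ref{parametrix}, and choose $(c_j)$ by Lemma~\ref{converge} with $D=L$. Apply the proposition to $b=\mu(m)$ and $u=\varphi_m$. The left side is $\rho(\mu(m))\varphi(m)=\varphi(m)$. On the right, $P_n(L)\varphi_m=(P_n(L)\varphi)_m$ converges uniformly to $\psi_m$.
\end{proof}

\section{Relating trapped flows to groupoid actions}

Lemma~\ref{decay} gives a single term, but it involves flowing for arbitrarily long times. Away from the stationary units we can use vector fields whose orbits are short and end at zeros of the field. The difficulty is to show that averaging over such degenerate flows produces a smooth kernel. Two lemmas deal with this.

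Say that a quantity depending on $\tau\in\R^p$, and possibly on other variables, is \emph{subexponential} if it is $O(e^{\eta|\tau|})$ for every $\eta>0$, uniformly in the other variables. Call a smooth function \emph{slow} if it and all of its partial derivatives are subexponential.

\begin{lemma}\label{flow}
Let $Y$ be a smooth vector field and $a\geq0$ a smooth function on an open set $\Omega\subset\R^n$. Let $\phi_\tau$ be the flow of $X=aY$. Fix a compact set $C\subset\Omega$ and $\ell>0$, and let $z$ range over the points for which
\[\phi_\tau(z)\in C\ \text{ for all }\tau\in\R,\qquad\int_\R a(\phi_\tau(z))\,d\tau\leq\ell.\]
Then all partial derivatives of $(\tau,z)\mapsto\phi_\tau(z)$ are subexponential, and so is $1/\det D\phi_\tau(z)$.
\end{lemma}

\begin{proof}
As $a\geq0$, its differential vanishes wherever $a$ does, and hence so does $DX$. By compactness, for each $\eta>0$ there is $C_\eta$ with $\|DX\|\leq\eta+C_\eta a$ on $C$. By Gronwall's inequality, the propagator of the linear equation $\dot V=DX(\phi_\tau(z))V$ between any two times $\tau,\tau'$ has norm at most $e^{C_\eta\ell}e^{\eta|\tau-\tau'|}$. This bounds both $D\phi_\tau(z)$ and its inverse.

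Each higher $z$-derivative of $\phi_\tau$ solves the same equation with an added inhomogeneous term. That term is a polynomial in the $z$-derivatives of lower order, with bounded coefficients. Variation of constants and induction show that all $z$-derivatives are subexponential. Derivatives in $\tau$ are then handled by $\partial_\tau\phi_\tau=X\circ\phi_\tau$.
\end{proof}

\begin{lemma}\label{push}
Let $U\subset\R^d$ be open and let $\Phi:\R^p\times U\to\{z\in\R^k:|z|\leq1\}$ be slow. Suppose there are constant vector fields $Z_1,\ldots,Z_k$ on $\R^p$ such that $J=\det(Z_i\Phi_j)$ has no zeros and $1/J$ is subexponential. Let $h\in C^\infty(\R^p)$ be $O(e^{-|\tau|})$ together with each of its derivatives. Then there is $\kappa\in C^\infty(\R^k\times U)$, vanishing for $|z|>1$, such that
\[\int_{\R^p}h(\tau)\,u(\Phi(\tau,b))\,d\tau=\int_{\R^k}\kappa(z,b)\,u(z)\,dz\]
for all $b\in U$ and all continuous $u$.
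\end{lemma}

\begin{proof}
The left side defines a measure on the unit ball, with Fourier transform
\[I(\xi,b)=\int h(\tau)e^{-i\xi\cdot\Phi(\tau,b)}\,d\tau.\]
The function $1/J$ is slow. So Cramer's rule gives combinations $V_1,\ldots,V_k$ of the $Z_i$, with slow coefficients, such that $V_i\Phi_j=\delta_{ij}$.

Let $\mathscr A$ be the span of the products of a derivative of $h$ with a slow function. Its elements are integrable in $\tau$, uniformly in $b$, and it is preserved by the transposes of the $V_j$. Each $\partial_b^\alpha I$ is a finite sum of monomials in $\xi$ times integrals $\int A\,e^{-i\xi\cdot\Phi}\,d\tau$ with $A\in\mathscr A$. Since $V_je^{-i\xi\cdot\Phi}=-i\xi_je^{-i\xi\cdot\Phi}$, repeated integration by parts shows that these integrals decrease rapidly in $\xi$, uniformly in $b$. Fourier inversion now gives $\kappa$.
\end{proof}

\begin{thm}\label{one}
Let $M$ be a $G$-space and let $\varphi\in C_c^\infty(M)$. Suppose $K=\mu(\supp\varphi)$ contains no stationary unit, and let $W\subset G$ be an open set containing $K$. Then $\varphi=\pi(f)\psi$ for some $f\in C_c^\infty(W)$ and some $\psi\in C_c^\infty(M)$ with $\supp\psi\subset\supp\varphi$.
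\end{thm}

\begin{proof}
\emph{Step 1: the vector fields.} Let $b_0\in K$. There is a real $x\in C^\infty(B)$ for which $Y\mapsto Y^Bx$ is a nonzero linear functional on $A_{b_0}G$. The affine hyperplane on which it equals $1$ spans $A_{b_0}G$. So we can find $Y_1,\ldots,Y_k\in C_c^\infty(B,AG)$ that form a frame and satisfy $Y_i^Bx=1$ on a neighbourhood of $b_0$. Choose a smooth $\chi:B\to[0,1]$, supported in that neighbourhood and equal to $1$ near $b_0$. Then choose a product chart $O\subset W^{-1}$ around $b_0$ on which $\chi\circ t=1$, and a neighbourhood $U$ of $b_0$ that is relatively compact in the base of $O$.

Cover $K$ by finitely many such sets $U_1,\ldots,U_q$, with associated data $x_\nu$, $Y_{\nu,i}$, $\chi_\nu$, $O_\nu$. For $\epsilon>0$, put
\[X^-_{\nu,i}=\chi_\nu\sin^2(x_\nu/\epsilon)\,Y_{\nu,i},\qquad X^+_{\nu,i}=\chi_\nu\cos^2(x_\nu/\epsilon)\,Y_{\nu,i}.\]
List these $p=2kq$ sections as $X_1,\ldots,X_p$ in the order
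\[X^-_{1,1},X^+_{1,1},\ldots,X^-_{1,k},X^+_{1,k},\ X^-_{2,1},X^+_{2,1},\ldots,\ X^-_{q,k},X^+_{q,k}.\]

Let $X=aY_{\nu,i}$ be one of them. Its flow is a reparametrization of the flow of $Y_{\nu,i}$:
\[e^{\tau X}\gamma=e^{\sigma Y_{\nu,i}}\gamma,\qquad\sigma=\int_0^\tau a\bigl(t(e^{rX}\gamma)\bigr)\,dr.\]
If $a(t(\gamma))=0$, the orbit is constant. Otherwise its image under $t$ stays in $\{a>0\}$. Along that image $x_\nu$ has derivative $a$ and remains between two consecutive zeros of $\sin(\cdot/\epsilon)$ or of $\cos(\cdot/\epsilon)$. In either case
\begin{equation}\label{trap}
\int_\R a\bigl(t(e^{rX}\gamma)\bigr)\,dr\leq4\epsilon.
\end{equation}

The $Y_{\nu,i}$ do not depend on $\epsilon$. So we may fix $\epsilon$ so small that the following hold for every $\nu$.
\begin{enumerate}[(a)]
\item Any path that starts at a unit in $\overline{U_\nu}$ and successively follows at most $p$ of the fields $Y_{\nu',i}$, each for a time in $[-4\epsilon,4\epsilon]$, stays in the compact set $\{|z|\leq1\}\times\overline{U_\nu}\subset O_\nu$.
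\item For $\gamma$ on such a path, the map
\[\Gamma_\gamma(\sigma_1,\ldots,\sigma_k)=e^{\sigma_kY_{\nu,k}}\cdots e^{\sigma_1Y_{\nu,1}}\gamma,\qquad|\sigma_i|\leq8\epsilon,\]
takes values in $O_\nu$, and its Jacobian determinant in the coordinates $z$ is uniformly bounded away from $0$.
\end{enumerate}
Condition (b) can be met because $Y_{\nu,1},\ldots,Y_{\nu,k}$ is a frame over $\overline{U_\nu}$. Define
\[\Phi(\tau,b)=e^{\tau_pX_p}\cdots e^{\tau_1X_1}b\in G_b,\qquad\tau\in\R^p,\ b\in B.\]

\emph{Step 2: $\Phi$ satisfies the hypotheses of Lemma~\ref{push}.} Fix $\nu$, let $b\in U_\nu$, and identify $\Phi$ with its $z$-coordinate in $O_\nu$. By \eqref{trap} and (a), Lemma~\ref{flow} applies in $O_\nu$ to each of the $p$ flows, at the point reached by the preceding ones. By the chain rule, $\Phi$ is slow.

Let $\tau_i^\pm$ be the time variable of $X_{\nu,i}^\pm$, and set $Z_i=\partial/\partial\tau_i^-+\partial/\partial\tau_i^+$. Freeze $b$ and all the other time variables. Let $\gamma$ be the point reached just before the $2k$ consecutive flows with index $\nu$, and let $\Psi$ be the composition of all flows that come after them. Since $\chi_\nu\circ t=1$ on $O_\nu$, we have
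\[\Phi=\Psi\bigl(\Gamma_\gamma(\sigma_1,\ldots,\sigma_k)\bigr),\qquad\sigma_i=y_i-y_{i-1},\]
where
\[y_0=x_\nu(t(\gamma)),\qquad y_i=\phi^+_{\tau_i^+}\bigl(\phi^-_{\tau_i^-}(y_{i-1})\bigr),\]
and $\phi^-$, $\phi^+$ are the flows on $\R$ of $\sin^2(y/\epsilon)\,\partial_y$ and $\cos^2(y/\epsilon)\,\partial_y$.

The matrix $(Z_i\sigma_j)$ is triangular, since $\sigma_j$ does not involve $\tau_i^\pm$ for $i>j$. Put $y_i'=\phi^-_{\tau_i^-}(y_{i-1})$. As a flow preserves its own generator, the diagonal entries are
\[Z_i\sigma_i=(\phi^+_{\tau_i^+})'(y_i')\,\bigl(\sin^2(y_i'/\epsilon)+\cos^2(y_i'/\epsilon)\bigr)=(\phi^+_{\tau_i^+})'(y_i').\]
Therefore
\[J=\det(Z_i\Phi_j)=\det D\Psi\cdot\det D\Gamma_\gamma\cdot\prod_{i=1}^k(\phi^+_{\tau_i^+})'(y_i').\]
The flows on $O_\nu$ fix $b$, so their Jacobian determinants in $z$ and in $(z,b)$ agree. Hence $1/\det D\Psi$ is subexponential by Lemma~\ref{flow}. The same lemma, together with periodicity, applies to the reciprocals of the last $k$ factors. The middle factor is controlled by (b). Thus $1/J$ is subexponential.

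\emph{Step 3: the factorization.} Apply Lemma~\ref{converge} to $\varphi$ with $D=X_1^2$ and $C_j=2^j$, and call the limit $\varphi^{(1)}$. Lemma~\ref{decay}, applied to $w(\tau)=\varphi(e^{\tau X_1}m)$, gives a function $h_1$, independent of $m$, with
\[\varphi(m)=\int_\R h_1(\tau_1)\,\varphi^{(1)}(e^{\tau_1X_1}m)\,d\tau_1.\]
Repeat with $\varphi^{(1)}$ and $X_2$, and so on. After $p$ steps we obtain $\psi=\varphi^{(p)}\in C_c^\infty(M)$ with $\supp\psi\subset\supp\varphi$ and
\[\varphi(m)=\int_{\R^p}h(\tau)\,\psi_m\bigl(\Phi(\tau,\mu(m))\bigr)\,d\tau,\qquad h=h_1\otimes\cdots\otimes h_p.\]
By Step 2 and Lemma~\ref{push}, there are smooth kernels $\kappa_\nu$, vanishing for $|z|>1$, such that
\[\varphi(m)=\int\kappa_\nu(z,b)\,\psi_m(z,b)\,dz\qquad\text{whenever }b=\mu(m)\in U_\nu.\]
Choose $\rho_\nu\in C_c^\infty(U_\nu)$ whose sum $\rho$ is $1$ on $K$. Multiplying by $\rho_\nu(b)$, summing, and using \eqref{chart}, we get $f\in C_c^\infty(W)$ with $\pi(f)\psi=(\rho\circ\mu)\varphi=\varphi$.
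\end{proof}

\section{Failure of one-term factorization for Lie groups}

Let $H$ be a Lie group of dimension $k\geq1$, with identity $e$ and Lie algebra $\h$. We regard functions as distributions by means of a left Haar measure. Then $C_c^\infty(H)$, with the convolution of Section~3, is an ideal in the algebra $\mathcal E'(H)$ of compactly supported distributions. The distributions supported at $e$ form the complexified enveloping algebra $U(\h)$. For $D\in U(\h)$, the map $f\mapsto f*D$ is a left-invariant differential operator.

\begin{thm}\label{group}
For every neighbourhood $O$ of $e$ there are $\varphi\in C_c^\infty(O)$ and a neighbourhood $V$ of $e$ with the following property. There is no factorization $\varphi=f*\psi$ with $f,\psi\in C_c^\infty(H)$, $f$ vanishing outside $V$, and $\supp\psi\subset\supp\varphi$.
\end{thm}

We will show that otherwise some nonzero $D\in U(\h)$ would have a continuous fundamental solution with small support. The next lemma forbids this. The use of Holmgren's theorem to control supports for invariant operators is classical; compare \cite{DW}. What matters here is that $V_0$ does not depend on $D$.

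\begin{lemma}\label{holmgren}
There is a neighbourhood $V_0$ of $e$ such that, if $f\in\mathcal E'(H)$ is supported in $V_0$ and $\supp(f*D)\subset\{e\}$ for some nonzero $D\in U(\h)$, then $\supp f\subset\{e\}$.
\end{lemma}

\begin{proof}
We use Holmgren's theorem in the following form (\cite{H}, Theorem 8.6.5). Suppose a distribution $f$ is annihilated near $x\in\supp f$ by a differential operator with analytic coefficients. If a smooth real function $\Theta$ attains its maximum over $\supp f$ at $x$ and $d\Theta(x)\neq0$, then the principal symbol vanishes at $d\Theta(x)$.

Fix a Euclidean norm on $\h$ and define $q$ near $e$ by $q(\exp A)=|A|^2$. Define $d_Lq(z),d_Rq(z)\in\h^*$ by
\[d_Lq(z)A=\tfrac d{dr}\big|_{r=0}\,q(z\exp rA),\qquad d_Rq(z)A=\tfrac d{dr}\big|_{r=0}\,q(\exp(rA)z).\]
The function $q$ has a nondegenerate minimum at $e$. So on a small open neighbourhood $V_1$ of $e$, the map $d_Rq$ is a diffeomorphism onto an open set, $d_Lq$ is Lipschitz, and
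\begin{equation}\label{convex}
\tfrac{d^2}{dr^2}\big|_{r=0}\,q(z\exp rA)\geq|A|^2\qquad(z\in V_1,\ A\in\h).
\end{equation}
Take a compact neighbourhood $V_0$ of $e$ so small that, for $x,y,y'\in V_0$, we have $y^{-1}y'=\exp A$ with $x^{-1}y\exp(rA)\in V_1$ for $0\leq r\leq1$.

Suppose that $\supp f$ contains a point $x_0\neq e$. The inequality $q(x_0^{-1}y)>q(y)$ holds for all $y$ in some open neighbourhood $V_2\subset V_0$ of $e$. For $y\in V_2$, choose a point $x(y)$ maximizing $\Theta(x)=q(x^{-1}y)$ over $\supp f$, and put $z(y)=x(y)^{-1}y$. Then $x(y)\neq e$, so $f*D=0$ near $x(y)$.

Trivialize $T^*H$ by left translations. The principal symbol of $f\mapsto f*D$ becomes a nonzero homogeneous polynomial $p$ on $\h^*$, and $d\Theta(x(y))$ becomes $-d_Rq(z(y))$. By Holmgren's theorem, $d_Rq(z(y))$ lies in $\{0\}\cup p^{-1}(0)$. Hence $z(V_2)$ has measure zero.

Now let $y$ and $y'=y\exp A$ belong to $V_2$, and write $z=z(y)$, $z'=z(y')$. By maximality, Taylor's formula and \eqref{convex},
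\begin{align*}
q(z')&\geq q(x(y)^{-1}y')=q(z\exp A)\geq q(z)+d_Lq(z)A+\tfrac12|A|^2,\\
q(z)&\geq q(x(y')^{-1}y)=q(z'\exp(-A))\geq q(z')-d_Lq(z')A+\tfrac12|A|^2.
\end{align*}
Adding these gives $|A|\leq|d_Lq(z')-d_Lq(z)|$. So $y$ is a Lipschitz function of $z(y)$. The open set $V_2$ is then a Lipschitz image of a null set in a manifold of the same dimension, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
The statement concerns only an arbitrarily small neighbourhood of $e$. By Ado's theorem we may therefore assume that $H$ is a connected immersed subgroup of a general linear group.

\emph{Step 1: separated balls.} Let $d$ be a right-invariant Riemannian distance and let $\BB(r)$ be the closed ball of radius $r$ about $e$. Left convolution by a distribution supported in $\BB(r)$ moves supports by at most $r$. Fix $r$ so small that $\BB(2000r)$ is a coordinate ball inside $O\cap V_0$. For $n\geq0$ put $r_n=2^{-n}r$, choose $x_n$ with $d(x_n,e)=1000r_n$, and set
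\[S_n=\BB(r_n)x_n,\qquad S=\{e\}\cup\bigcup_{n\geq0}S_n.\]
The set $S$ is compact. Comparing distances to $e$ shows that $S_n$ is more than $400r_n$ away from the rest of $S$.

For a continuous function $\beta$ supported in $S$, let $\beta_n=(\beta1_{S_n})*\delta_{x_n^{-1}}$, which is supported in $\BB(r_n)$. If $\beta$ and $\beta'$ are two such functions and $v\in\mathcal E'(H)$, the separation gives
\begin{equation}\label{decouple}
v*\beta=\beta'\ \text{ and }\ \supp v\subset\BB(100r_n)\quad\Longrightarrow\quad v*\beta_n=\beta_n'.
\end{equation}

\emph{Step 2: a family of test functions.} Let $E$ be the Fr\'echet space of smooth functions supported in $\BB(r)$, and let $\mathscr D\subset E$ be countable and dense. For each positive integer $R$ choose an elliptic $D_R\in U(\h)$ of order greater than $R+k$. Cutting off a parametrix gives a $C^R$ function $\zeta_R$, supported in the interior of $\BB(r)$, with
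\[\zeta_R*D_R=\delta+\omega_R,\qquad\omega_R\in E.\]
Let $\mathscr C\subset E$ be the countable set of all $\omega_R$ and all $\xi_0*D_R$ with $\xi_0\in\mathscr D$. By Theorem~\ref{two} and linearity, there are smooth $a_1,a_2$ supported in $\BB(r_2)$ such that every $\omega$ in the span of $\mathscr C$ has the form
\begin{equation}\label{first}
\omega=a_1*\omega+a_2*\omega',\qquad\omega'\in E.
\end{equation}

For $j\geq2$, apply Proposition~\ref{parametrix} to $H$. The right-invariant operators $P_n(L)$ are left convolutions by elements $Q_n\in U(\h)$. So we obtain smooth $a_{2j-1},a_{2j}$ supported in $\BB(r_{2j})$ such that $a_{2j-1}+a_{2j}*Q_n\to\delta$ weakly in $\mathcal E'(H)$. Convolving on the left with any $v\in\mathcal E'(H)$, we deduce
\begin{equation}\label{detect}
\supp v\subset\supp(v*a_{2j-1})\cup\supp(v*a_{2j}).
\end{equation}

Choose $\alpha_n>0$ so small that $\theta=\sum_{n\geq1}\alpha_na_n*\delta_{x_n}$ converges in $C^\infty(H)$. For $\xi$ supported in $\BB(r)$, define
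\[\varphi^\xi=\xi*\delta_{x_0}+\theta,\]
which is supported in $S$. We claim that the theorem holds with $V=\BB(r)$ and $\varphi=\varphi^\xi$ for some $\xi\in E$. Suppose not.

\emph{Step 3: a right inverse.} For $l\geq1$, let $E_l$ be the set of continuous $\xi$ supported in $\BB(r)$ such that $\varphi^\xi=f*\psi$ for some $f,\psi$ supported in $\BB(r)$ and $S$ respectively, with supremum norms and Lipschitz constants at most $l$. By the Arzel\`a-Ascoli theorem, $E_l$ is closed under uniform limits. By assumption, the $E_l$ cover $E$.

Baire's theorem gives $l$, $R$, $\eta>0$ and $\xi_0\in\mathscr D$ such that $\xi_0+\zeta\in E_l$ for all $\zeta\in E$ with $\|\zeta\|_{C^R}<\eta$. Mollifying $\zeta_R$, we see that $\xi=\xi_0+c\zeta_R$ belongs to $E_l$ for some small $c>0$. Fix a corresponding factorization $\varphi^\xi=f*\psi$. By \eqref{decouple},
\[\xi=f*\psi_0,\qquad\alpha_1a_1=f*\psi_1,\qquad\alpha_2a_2=f*\psi_2.\]
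We have $\xi*D_R=c\delta+\omega$, where $\omega=\xi_0*D_R+c\omega_R$ lies in the span of $\mathscr C$. So \eqref{first} yields $f*u=\delta$, where
\[u=c^{-1}\bigl(\psi_0*D_R-\alpha_1^{-1}\psi_1*\omega-\alpha_2^{-1}\psi_2*\omega'\bigr)\]
is a distribution supported in $\BB(2r)$.

\emph{Step 4: the inverse is two-sided.} Let $T$ be a tensor power, possibly the zeroth, of the defining representation of $H$. The square matrices $T(f)$ and $T(u)$ satisfy $T(f)T(u)=I$, hence $T(u)T(f)=I$. Thus $u*f-\delta$ annihilates all polynomials in the matrix entries. Near any compact set, a smooth function on $H$ is the restriction of a smooth function on the space of matrices. These polynomials are therefore dense in $C^\infty(H)$ by the Weierstrass theorem. It follows that $u*f=\delta$, and so $u*\varphi^\xi=\psi$.

\emph{Step 5: the inverse is supported at $e$.} We show that $\supp u\subset\BB(100r_{2j})$ for all $j\geq2$. For $j=2$ this holds because $2r\leq100r_4$. If it holds for $j$, then \eqref{decouple} gives $\alpha_n\,u*a_n=\psi_n$ for $n=2j-1$ and $n=2j$. Both functions $\psi_n$ are supported in $\BB(r_{2j-1})=\BB(8r_{2j+2})$. By \eqref{detect} so is $u$, which completes the induction.

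Hence $u\in U(\h)$, and $f*u=\delta$. By Lemma~\ref{holmgren}, the continuous function $f$ is supported at $e$. So $f=0$, a contradiction.
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (i) and (ii) are Theorems~\ref{two} and \ref{one} for the left action of $G$ on itself.

For (iii), let $b$ be a stationary unit. The Lie algebra of the isotropy group $H=G_b\cap G^b$ is the kernel of the anchor at $b$. So $H$ has dimension $k$ and is open and closed in both $G_b$ and $G^b$. The measure $\lambda_b$ restricts to a right Haar measure on $H$.

Take a product chart $O\cong\R^k\times U$ around $b$. Then $O_H=\R^k\times\{b\}$ is an open neighbourhood of the identity in $H$. Theorem~\ref{group} provides $\varphi_H\in C_c^\infty(O_H)$, with support $S$ say, and a neighbourhood $V$ of the identity in $H$. Shrink $V$ so that it is open and $V^{-1}VS\subset O_H$. Choose $\rho\in C_c^\infty(U)$ with $\rho(b)=1$, and define
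\[\varphi(z,b')=\varphi_H(z,b)\,\rho(b'),\qquad W=G\setminus(G^b\setminus V),\]
extending $\varphi$ by zero outside $O$. The set $W$ is open and contains $B$.

Suppose $\varphi=f*\psi$ with $f\in C_c^\infty(W)$, $\psi\in C_c^\infty(G)$ and $\supp\psi\subset\supp\varphi$. The restrictions of $f$ and $\psi$ to the closed Hausdorff submanifold $H$ belong to $C_c^\infty(H)$. Since $f$ vanishes on $G^b\setminus V$, we have $\varphi_H=f|_H*\psi|_H$.

Let $\psi'$ equal $\psi$ on $O_H$ and $0$ elsewhere on $H$; if $G$ is Hausdorff, this is just $\psi|_H$. Because $\supp\varphi\cap O_H=S$, the function $\psi'$ is smooth and supported in $S$. On $VS$ we have $f|_H*\psi'=f|_H*\psi|_H=\varphi_H$, as $V^{-1}VS\subset O_H$. Off $VS$, both $f|_H*\psi'$ and $\varphi_H$ vanish. So $\varphi_H=f|_H*\psi'$, contrary to Theorem~\ref{group}.
\end{proof}

Corollary~\ref{count} is immediate. We close with its meaning for some familiar groupoids.

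\begin{exs}\leavevmode
\begin{enumerate}
\item The holonomy and monodromy groupoids of a regular foliation with leaves of positive dimension have no stationary units. Neither does a transitive Lie groupoid over a base of positive dimension. For all of these, $N=1$.
\item For a connected Lie group of positive dimension acting on a manifold, the transformation groupoid has $N=1$ exactly when the action has no fixed point. Thus every test function on the groupoid of $\R^2$ acting on $\R$ by translation through the first coordinate is a single convolution, although this fails for $\R^2$ itself.
\item Lie groups of positive dimension, and tangent groupoids of manifolds of positive dimension, have $N=2$.
\end{enumerate}
\end{exs}

\end{document}
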